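\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathsf{E}}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}
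\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\cm}{\mathbf{m}}
\DeclareMathOperator{\CM}{\mathbf{M}}

\begin{document}

\title[Time consistent expectations of random sets]
{Law invariant time consistent expectations of random sets}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We classify the law invariant concave and convex expectations of
  random convex sets in Euclidean space that have the tower
  property. The concave ones are in bijection with the sublinear
  $\Phi$-entropies on a cone, while the convex ones are described by a
  concave risk tolerance function. This yields the multivariate
  version of the Kupper--Schachermayer theorem for set-valued convex
  risk measures. For one asset, only the entropic risk measures
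  appear. Already for two assets, there is an infinite-dimensional
  family of others, including risk measures defined by polynomial
  moments. For random convex bodies in dimension at least two, the
  only such expectations that commute with rotations are the
  conditional core, the selection expectation and the conditional
  convex hull.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

A random closed convex set $X$ can be conditioned on a
$\sigma$-algebra $\cH$ in several ways. Averaging its selections gives
the conditional \emph{selection expectation} $\E(X|\cH)$, see
\cite{hia:ume77,mo1}. L\'epinette and Molchanov \cite{lep:mol}
introduced two non-linear operations, the \emph{conditional core} and
the \emph{conditional convex hull}, and showed that
\begin{displaymath}
  \cm(X|\cH)\subset\E(X|\cH)\subset\CM(X|\cH).
\end{displaymath}
Each of the three operations is determined by the conditional law of
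$X$ and has the \emph{tower property}. Many further non-linear
expectations lie on either side of $\E(X|\cH)$, see
\cite{lep:mol,mol:mue}. They serve to assess the risks of multiasset
portfolios, and in a dynamic setting one needs to know which of them
retain the tower property, that is, are \emph{time consistent}.

For random variables, this is settled by the theorem of Kupper and
Schachermayer \cite{kup:sch}: a relevant, law invariant and time
consistent risk measure is entropic, with the mean and the worst case
as limiting members. Two periods suffice for this conclusion, see
\cite{bei:pes:syl,foel14}, and real-valued risk measures of random
vectors are treated in \cite{hof:mey:svi}. For set-valued risk
measures \cite{ham:hey10,cas:mol}, the corresponding concept is the
\emph{multiportfolio time consistency} of Feinstein and Rudloff
\cite{fei:rud13}. In \cite{fei:rud15} they express it as a cocycle
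condition on penalty functions and verify this condition for the
set-valued entropic risk measure. An example on a finite probability
space in \cite{jac:arm:ber} shows that reserving in several assets may
restore time consistency. To our knowledge, no classification has been
available in the set-valued case.

In this paper we obtain one. We show that the law invariant time
consistent expectations contained in $\E X$ are exactly those whose
support function is
\begin{equation}
  \label{eq:intro}
  h_{\cE(X)}(w)=\inf\big\{\E h_X(\zeta)+\E\Phi(\zeta)-\Phi(w):\;
  \E\zeta=w,\ \zeta\in G\cap(w+L)\big\}.
\end{equation}
Here $G$ is the open cone of prices, $L$ is a linear subspace, and the
second derivative of $\Phi$ at $w\in G$ in direction $v\in L$ is a
sublinear function of $(w,v)$. Apart from law invariance and the tower
property, we only assume that $\cE$ is monotone, commutes with
translations and preserves deterministic sets. Its concavity, its
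representation by selections and the smoothness of $\Phi$ are
consequences. On the line, homogeneity leaves only the multiples of
$z\log z$, which explains the scalar theorem. In higher dimensions the
scalar rigidity disappears: power functions and the von Neumann
entropy are admissible, and so is a family parametrised by an
arbitrary positive concave function. The expectations containing
$\E X$ turn out to have a different and simpler form.

The two classes consist exactly of the concave and the convex time
consistent expectations, and so include all sub- and superlinear
ones. Expectations that are not comparable with $\E X$, and
infinite-dimensional carrier spaces, are not considered here.

The functional $\E\Phi(\zeta)-\Phi(\E\zeta)$ is known as the
\emph{$\Phi$-entropy}. The convexity of its Hessian form is the
condition for tensorisation in the theory of functional inequalities,
see \cite{lat:ole} and \cite[Th.~4.4]{chaf06} for random variables,
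\cite{che:tro} for matrices, and \cite{bau:bor} for its relation to
Bregman divergences. Hu and Wang \cite{hu:wang} have shown that the
chain rule singles out functionals of this form among real-valued law
invariant functionals of random variables, see also \cite{sta18} for
the variance. We need a variant of their result for random vectors,
which allows for infinite values and establishes smoothness.

Section~\ref{sec:consistent} introduces consistent expectations, and
Section~\ref{sec:entropies} characterises sublinear entropies by the
chain rule.

Section~\ref{sec:inner} proves \eqref{eq:intro}, see
Theorem~\ref{thr:inner}. The main difficulty is that the value of a
non-linear expectation on a random set need not be determined by its
values on selections. We overcome it by means of a Jensen inequality
for random sets, which is derived from the tower property.

Section~\ref{sec:outer} deals with expectations containing $\E X$ and
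characterises the three operations from \cite{lep:mol}.

These sections use only finitely-valued random sets.
Section~\ref{sec:risk} passes to integrable random vectors and general
$\sigma$-algebras, classifies law invariant time consistent set-valued
convex risk measures, and provides examples. A standard fact about law
invariant sets is recalled in the appendix.

\section{Consistent expectations}
\label{sec:consistent}

\subsection{Simple random sets}

Fix a non-atomic probability space $(\Omega,\cF,\P)$ and a closed
convex cone $K\subset\R^d$ that contains no line. In financial
applications $K$ is the cone of solvent positions. The dual cone
\begin{displaymath}
  K^*=\{w:\;\langle w,x\rangle\geq0\ \text{for all}\ x\in K\}
\end{displaymath}
has a non-empty interior, denoted by $G$. Fix an $e\in G$ such that
$\langle e,x\rangle\geq\|x\|$ on $K$. If $B_r$ is the closed centred
ball of radius $r$ and $c=1+\|e\|$, then
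\begin{equation}
  \label{eq:coercive}
  \|x\|\leq cr-\langle e,x\rangle,\quad x\in B_r-K.
\end{equation}

Let $\cK$ be the family of closed convex sets $F$, possibly empty,
such that $F-K=F$ and $F\subset B_r-K$ for some $r$. For $K=\{0\}$,
these are all compact convex sets, and $G=\R^d$. By
\eqref{eq:coercive}, the sum of two sets from $\cK$ is closed and so
belongs to $\cK$.

The \emph{support function} $h_F(w)=\sup_{x\in F}\langle w,x\rangle$
of a non-empty $F\in\cK$ is finite exactly on $K^*$, the supremum is
attained if $w\in G$, and the values on $G$ determine $F$. We let
$h_\emptyset=-\infty$. Conversely, let $\pi$ be a finite sublinear
function on $G$ with $\pi\leq h_F$ for some $F\in\cK$. Then
\begin{equation}
  \label{eq:wulff}
  \{x:\;\langle w,x\rangle\leq\pi(w)\ \text{for all}\ w\in G\}
\end{equation}
belongs to $\cK$. Its support function equals $\pi$ on $G$, since it
contains all subgradients of $\pi$.

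Random vectors, random sets with values in $\cK$, and their laws are
called \emph{simple} if only finitely many values occur. Until
Section~\ref{sec:risk}, all of them are assumed to be simple, and
sub-$\sigma$-algebras are generated by finite partitions into events
of positive probability. If $X$ takes values $F_i$ with probabilities
$p_i>0$, then $\E X=\sum p_iF_i$, the core $\cm(X)$ is the
intersection of the $F_i$, and $\CM(X)$ is the closed convex hull of
their union.

\begin{lemma}
  \label{lemma:separation}
  Let $\cC$ be a non-empty closed convex family of $\cG$-measurable
  random vectors with expectations in $K$. If an a.s. non-empty
  $\cG$-measurable random set $X$ has no selection in $\cC$, then
  there is a $\cG$-measurable $\zeta$ with values in $G$ such that
  \begin{equation}
    \label{eq:separation}
    \E h_X(\zeta)<\inf_{\eta\in\cC}\E\langle\zeta,\eta\rangle.
  \end{equation}
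\end{lemma}
\begin{proof}
  Consider the differences $\eta-\xi$, where $\eta\in\cC$ and $\xi$ is
  a $\cG$-measurable selection of $X$. They form a convex set in a
  finite-dimensional space. This set is closed: if $\eta_n-\xi_n$
  converges, then $\E\langle e,\xi_n\rangle$ is bounded below, so that
  $\xi_n$ is bounded by \eqref{eq:coercive}. Strict separation from
  the origin yields \eqref{eq:separation} for some $\zeta$, which
  necessarily takes values in $K^*$. Replacing $\zeta$ with
  $\zeta+\eps e$ increases the left-hand side by at most
  $\eps\E h_X(e)$ and does not decrease the right-hand one.
\end{proof}

\subsection{Tower property}

Let $\cE$ be a map from a.s. non-empty simple random sets to $\cK$,
such that $\cE(X)$ depends only on the law $\mu$ of $X$. We also write
$\cE(\mu)$. By convention, $\cE(X)=\E X=\emptyset$ if $X$ is empty
with positive probability. The conditional version $\cE(X|\cH)$ is
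obtained by applying $\cE$ to the conditional law of $X$ on each atom
of $\cH$.

\begin{definition}
  \label{def:consistent}
  Such a map is said to be a \emph{consistent expectation} if
  \begin{enumerate}[(i)]
  \item $\cE(F)=F$ for deterministic $F\in\cK$;
  \item $\cE(X)\subset\cE(Y)$ if $X\subset Y$ a.s.;
  \item $\cE(X+x)=\cE(X)+x$ for $x\in\R^d$;
  \item $\cE(\cE(X|\cH))=\cE(X)$ for all $\cH$.
  \end{enumerate}
  It is called \emph{inner} if $\cE(X)\subset\E X$ for all $X$, and
  \emph{outer} if $\cE(X)\supset\E X$ for all $X$.
\end{definition}

In terms of laws, (iv) means that
$\cE(\sum p_i\mu_i)=\cE(\sum p_i\delta_{\cE(\mu_i)})$. The core is
inner and the convex hull is outer. We say that $\cE$ is
\emph{concave} if
\begin{displaymath}
  \cE(tX+(1-t)Y)\supset t\cE(X)+(1-t)\cE(Y),\quad t\in(0,1),
\end{displaymath}
and \emph{convex} if the opposite inclusion holds. Since
\cite{lep:mol} uses the reverse inclusion order, the expectations
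called sublinear there are concave.

\begin{proposition}
  \label{prop:concave}
  A consistent expectation is inner if and only if it is concave, and
  it is outer if and only if it is convex.
\end{proposition}
\begin{proof}
  Let $X$ and $Y$ be a.s. non-empty. Take an event $H$ of probability
  $t$ independent of $\cG=\sigma(X,Y)$, and let $Z=X$ on $H$ and $Z=Y$
  otherwise. Then $\E(Z|\cG)=tX+(1-t)Y$.

  Let $\cE$ be inner. If $0\in\cE(X)\cap\cE(Y)$, then conditioning on
  $\sigma(H)$ shows that $0\in\cE(Z)$, and conditioning on $\cG$ shows
  that $\cE(Z)\subset\cE(tX+(1-t)Y)$. Translating $X$ and $Y$ gives
  the concavity.

  Let $\cE$ be outer and $w\in G\setminus\{0\}$. After translations,
  assume that $h_{\cE(X)}(w)=h_{\cE(Y)}(w)=0$. The same two
  conditionings show that $\cE(Z)$ lies in the closed convex hull of
  $\cE(X)\cup\cE(Y)$ and contains $\cE(tX+(1-t)Y)$. Thus, the support
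  function of the latter set at $w$ is at most zero, and $\cE$ is
  convex.

  For the converse statements, let $X$ take non-empty values $F_i$
  with probabilities $p_i>0$. Split the circle $\R/\mathbb{Z}$ into
  arcs of lengths $p_i$, and define $n$ copies of $X$ by locating
  $U+k/n$, $k=1,\dots,n$, where $U$ is uniform. Their average is
  $X_n=\sum s_iF_i$ with random weights satisfying
  $|s_i-p_i|\leq1/n$. Given $\eps\in(0,1)$, for large $n$ we have
  \begin{displaymath}
    X_n=(1-\eps)\E X+\eps Y,\qquad \E X=(1-\eps)X_n+\eps Y'
  \end{displaymath}
  with random sets $Y,Y'\subset\CM(X)$. If $\cE$ is concave, then
  $\cE(X)\subset\cE(X_n)\subset(1-\eps)\E X+\eps\CM(X)$. If it is
  convex, then $\E X\subset(1-\eps)\cE(X)+\eps\CM(X)$. Pass to the
  support functions and let $\eps\downarrow0$.
\end{proof}

\section{Sublinear entropies}
\label{sec:entropies}

\subsection{Entropy pairs}

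For a linear subspace $L\subset\R^d$, the sets $G\cap(w+L)$, $w\in G$,
are called \emph{slices}. Denote by $\cZ$ the family of simple random
vectors in $G$, and by $\cZ_L$ the family of those with values in a
single slice. Both families are convex cones.

\begin{definition}
  \label{def:pair}
  A subspace $L$ and a function $\Phi:G\to\R$ form an \emph{entropy
  pair} if $\Phi$ is twice continuously differentiable on each slice,
  and
  \begin{displaymath}
    q(w,v)=\frac{d^2}{dt^2}\Phi(w+tv)\Big|_{t=0}
  \end{displaymath}
  is sublinear (subadditive and positively homogeneous) as a function
  of $(w,v)\in G\times L$. The corresponding \emph{entropy} is
  \begin{displaymath}
    \Ent(\zeta)=\E\Phi(\zeta)-\Phi(\E\zeta),\quad \zeta\in\cZ_L,
  \end{displaymath}
  and $\Ent(\zeta)=\infty$ for all other $\zeta$.
\end{definition}

Being convex and quadratic in $v$, the function $q$ is non-negative,
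so that $\Phi$ is convex on slices. Two pairs have the same entropy if
and only if they have the same $L$ and their functions differ by an
affine function on each slice. We identify such pairs. For $z$ and $w$
in one slice, the \emph{Bregman divergence} is
\begin{align}
  D(z,w)&=\Phi(z)-\Phi(w)-\langle\nabla\Phi(w),z-w\rangle\notag\\
  &=\int_0^1(1-t)\,q(w+t(z-w),z-w)\,dt,
  \label{eq:bregman}
\end{align}
where the gradient is taken within the slice.

\subsection{Chain rule}

A law invariant functional $\alpha:\cZ\to[0,\infty]$ is said to
satisfy the \emph{chain rule} if
\begin{equation}
  \label{eq:chain}
  \alpha\Big(\sum p_i\mu_i\Big)
  =\alpha\Big(\sum p_i\delta_{m_i}\Big)+\sum p_i\alpha(\mu_i)
\end{equation}
for each finite mixture, with weights $p_i>0$, of simple laws $\mu_i$
on $G$ with means $m_i$.

\begin{theorem}
  \label{thr:chain}
  A functional $\alpha:\cZ\to[0,\infty]$ is law invariant, sublinear,
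  vanishes on constants and satisfies the chain rule if and only if it
  is the entropy of an entropy pair.
\end{theorem}
\begin{proof}
  \textsl{Sufficiency.} By \eqref{eq:bregman}, $D$ is sublinear, and
  so is $\Ent(\zeta)=\E D(\zeta,\E\zeta)$ on $\cZ_L$. Both sides of
  \eqref{eq:chain} are finite exactly when all $\mu_i$ are carried by
  the same slice, and then the equality is immediate.

  \textsl{Necessity. Step 1: the domain.} Let $\chi$ be a symmetric
  random sign. The function $\Delta(w,v)=\alpha(w+\chi v)$, defined if
  $w\pm v\in G$, is sublinear and even in $v$, and
  $\Delta(w,0)=0$. Therefore,
  \begin{displaymath}
    L=\{v:\;\Delta(w,v)<\infty\ \text{for some}\ w\}
  \end{displaymath}
  is a linear subspace.

  Call a finite set \emph{good} if $\alpha$ is finite on all laws
  carried by it. If $\alpha(\mu)<\infty$, then the support of $\mu$ is
  good by \eqref{eq:chain}, since each law carried by this support is
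  a component of a mixture equal to $\mu$. Any two points of a good
  set differ by an element of $L$. Thus, $\alpha=\infty$ outside
  $\cZ_L$.

  Let $a,b\in G$ and $v=b-a\in L$, say $\Delta(w_0,v)<\infty$. For all
  sufficiently small $t>0$ and all $w$ in the segment $[a,b]$, we have
  $w-tw_0\in G$, whence $\Delta(w,tv)\leq t\Delta(w_0,v)<\infty$. So
  there is an $r>0$ such that all pairs of points of $[a,b]$ at
  distance at most $r$ are good. Let $x,y\in[a,b]$ be at distance at
  most $2r$, with midpoint $m$. Applying \eqref{eq:chain} to the
  uniform laws on $\{x,m\}$ and $\{m,y\}$ shows that $\{x,m,y\}$ is
  good. Repeating this doubling, we see that $\{a,b\}$ is
  good. Finally, splitting off one atom in \eqref{eq:chain} and using
  induction on the number of atoms shows that $\alpha$ is finite on
  $\cZ_L$.

  \textsl{Step 2: the function $\Phi$.} Fix a slice $S$. For a
  finitely supported measure $\mu$ on $S$ with mass $|\mu|>0$, let
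  $A(\mu)=|\mu|\alpha(\mu/|\mu|)$. Write $\mu\sim\mu'$ if $\mu$ and
  $\mu'$ have the same mass and barycentre. In this case,
  \eqref{eq:chain} yields that
  \begin{displaymath}
    A(\mu+\nu)-A(\mu'+\nu)=A(\mu)-A(\mu')
  \end{displaymath}
  for all $\nu$. Using this twice, we obtain for $\mu\sim\mu'$ and
  $\nu\sim\nu'$ that
  \begin{displaymath}
    A(\mu+\nu)-A(\mu'+\nu')=A(\mu)-A(\mu')+A(\nu)-A(\nu').
  \end{displaymath}
  Hence, $\ell(\mu-\mu')=A(\mu)-A(\mu')$ is a well-defined linear
  functional on the space of differences $\mu-\mu'$ with
  $\mu\sim\mu'$. Extend $\ell$ linearly to all finitely supported
  signed measures on $S$, and let $\Phi(z)=\ell(\delta_z)$. If $\mu$
  is a law on $S$ with mean $m$, then
  \begin{displaymath}
    \alpha(\mu)=\ell(\mu-\delta_m)=\int\Phi\,d\mu-\Phi(m).
  \end{displaymath}
  Since $\alpha\geq0$, the function $\Phi$ is convex and so continuous
  on $S$.

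  \textsl{Step 3: smoothness.} For $v\in L$ and $t>0$, let
  \begin{displaymath}
    q_t(w,v)=\frac{\Phi(w+tv)+\Phi(w-tv)-2\Phi(w)}{t^2}
    =\frac{2\Delta(w,tv)}{t^2}.
  \end{displaymath}
  As functions of $w$, these are non-negative and convex on domains
  that exhaust $S$ as $t\downarrow0$, and they converge to
  $\partial_v^2\Phi$ in the sense of distributions on $S$. Being
  non-negative, they are locally bounded in $\cL^1$. A convex function
  at the centre of a ball does not exceed its mean over the ball, so
  they are locally uniformly bounded, and hence locally
  equicontinuous. Thus, $\partial_v^2\Phi$ is a continuous function.
  By polarisation, all second distributional derivatives of $\Phi$ on
  $S$ are continuous, that is, $\Phi\in C^2(S)$. Now $q=\lim q_t$
  pointwise on $G\times L$, and $q$ inherits the sublinearity of
  $\Delta$.
\end{proof}

\section{Inner expectations}
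\label{sec:inner}

\subsection{Acceptance set}

Let $\cE$ be an inner consistent expectation. Denote
\begin{displaymath}
  F\oplus_tF'=\cE\big((1-t)\delta_F+t\delta_{F'}\big),\quad t\in(0,1).
\end{displaymath}
A point $x$ or a random vector $\xi$ used as an argument of $\cE$ or
$\oplus_t$ stands for the set $x-K$ or $\xi-K$. A simple random vector
$\xi$ is called \emph{acceptable} if $0\in\cE(\xi)$, and
\emph{$\cH$-acceptable} if $0\in\cE(\xi|\cH)$ a.s. Let $\cA$ be the
family of acceptable vectors.

\begin{lemma}
  \label{lemma:acceptance}
  \begin{enumerate}[(i)]
  \item The family $\cA$ is convex and contains zero. If $\xi\in\cA$,
    then $\E\xi\in K$ and $\E(\xi|\cH)\in\cA$ for all $\cH$.
  \item If $\eta\in\cA$ is $\cH$-measurable and $\xi$ is
    $\cH$-acceptable, then $\eta+\xi\in\cA$.
  \item For each $\cG$, the $\cG$-measurable elements of $\cA$ form a
    closed set.
  \end{enumerate}
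\end{lemma}
\begin{proof}
  (i) Use Proposition~\ref{prop:concave} and the inclusions
  \begin{displaymath}
    \cE(\xi)=\cE(\cE(\xi|\cH))\subset\cE(\E(\xi|\cH))\subset\E\xi-K.
  \end{displaymath}

  (ii) We have $\cE(\eta+\xi|\cH)\supset\eta-K$, whence
  $\cE(\eta+\xi)\supset\cE(\eta)$.

  (iii) The family $\cD=\{\xi:\;\cE(\xi)\neq\emptyset\}$ is convex and
  translation invariant. If $\xi\in\cD$, then $\cE(\xi|\cH)$ is
  a.s. non-empty for all $\cH$, so $\cD$ contains every random vector
  with values in the support of $\xi$. The set
  $V=\{v:\;0\oplus_{1/2}v\neq\emptyset\}$ is convex, symmetric and
  contains zero. If $y\in0\oplus_{1/2}v$, then
  \begin{displaymath}
    (0\oplus_{1/2}v)\oplus_{1/2}(v\oplus_{1/2}2v)
    \supset y\oplus_{1/2}(y+v)\neq\emptyset.
  \end{displaymath}
  Hence, a random vector with support $\{0,v,2v\}$ belongs to $\cD$,
  and $2v\in V$. Thus, $V$ is a linear subspace.

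  The values of any $\xi\in\cD$ differ by elements of $V$. Conversely,
  if the values $x_1,\dots,x_n$ of $\xi$ have this property, then
  $\xi$ is the average of the vectors
  $x_1+n(x_i-x_1)\one_{\{\xi=x_i\}}\in\cD$. So $\cD$ is a linear
  space. On its finite-dimensional subspace of $\cG$-measurable
  vectors, the functions $\xi\mapsto h_{\cE(\xi)}(w)$, $w\in G$, are
  finite and concave, hence continuous. Acceptability means that all
  of them are non-negative.
\end{proof}

Define the \emph{penalty}
\begin{equation}
  \label{eq:penalty}
  \alpha(\zeta)=\sup_{\xi\in\cA}\E\langle-\zeta,\xi\rangle,
  \quad\zeta\in\cZ.
\end{equation}
It is sublinear, non-negative and vanishes on constants. By
Lemma~\ref{lemma:acceptance}(i), if $\zeta$ is $\cG$-measurable, then
the supremum may be restricted to $\cG$-measurable $\xi$. In
particular, $\alpha$ is law invariant.

Let $\zeta$ have conditional laws $\mu_i$ with means $m_i$ on the
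atoms of $\cH$, whose probabilities are $p_i$. The supremum of
$\E\langle-\zeta,\eta+\xi\rangle$ over the pairs from
Lemma~\ref{lemma:acceptance}(ii) is exactly the right-hand side of
\eqref{eq:chain}. Therefore,
\begin{equation}
  \label{eq:half-chain}
  \alpha\Big(\sum p_i\mu_i\Big)
  \geq\alpha\Big(\sum p_i\delta_{m_i}\Big)+\sum p_i\alpha(\mu_i).
\end{equation}
For the opposite inequality, we need to find an acceptable selection
of $\cE(\xi|\cH)$ for each $\xi\in\cA$.

\subsection{Jensen inequality for random sets}

Call a function $f:\R^d\to\R$ \emph{$\cA$-subharmonic} if
$f(x)\leq\E f(x+\xi)$ for all $x\in\R^d$ and
$\xi\in\cA$. Equivalently, $f(y)\leq\E f(\xi)$ whenever
$y\in\cE(\xi)$. The next result extends this inequality from random
vectors to random sets.

\begin{proposition}
  \label{prop:jensen}
  If $f$ is Lipschitz and $\cA$-subharmonic, then
  \begin{displaymath}
    f(y)\leq\E\sup_{x\in X}f(x),\quad y\in\cE(X).
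  \end{displaymath}
\end{proposition}
\begin{proof}
  Convolutions of $f$ with smooth compactly supported probability
  densities are $\cA$-subharmonic and approximate $f$ uniformly. So we
  may assume that $f$ also has bounded second derivatives.

  \textsl{Step 1: splitting a point.} Let $X$ take values
  $F_i\subset B_r-K$ with probabilities $p_i>0$, let $y\in\cE(X)$ and
  $\eps\in(0,1)$. Applying the tower property in two ways to the law
  $(1-\eps)\delta_{y-K}+\eps\sum p_i\delta_{F_i}$ gives
  \begin{displaymath}
    y\in y\oplus_\eps\cE(X)
    =\cE\Big(\sum p_i\delta_{y\oplus_\eps F_i}\Big)
    \subset\sum p_i(y\oplus_\eps F_i).
  \end{displaymath}
  Thus, there are vectors $z_i$ such that
  \begin{equation}
    \label{eq:split}
    y+\eps z_i\in y\oplus_\eps F_i,\qquad \sum p_iz_i=0.
  \end{equation}
  Since $y\oplus_\eps F_i\subset(1-\eps)y+\eps F_i$, we have
  $z_i\in F_i-y$. By \eqref{eq:coercive},
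  \begin{equation}
    \label{eq:split-bound}
    \sum p_i\|z_i\|\leq c(r+\|y\|).
  \end{equation}
  The Taylor formula now yields
  \begin{equation}
    \label{eq:taylor}
    \sum p_if(y+\eps z_i)\geq f(y)-C\eps^2,
  \end{equation}
  where $C$ depends only on $f$, $c$ and upper bounds for $r$, $\|y\|$
  and $1/p_i$.

  \textsl{Step 2: a point and a set.} We show that
  \begin{equation}
    \label{eq:point-set}
    f(y_0)\leq(1-t_0)f(a)+t_0\sup_Ff,\quad y_0\in a\oplus_{t_0}F.
  \end{equation}
  Assume that $f(a)=0$. Fix $T\in(t_0,1)$ and $n\geq1$, and define
  $t_k$ by $1-t_k=(1-\eps)^k(1-t_0)$, where $\eps$ is chosen so that
  $t_n=T$. Then $n\eps\leq\log((1-t_0)/(1-T))$.

  Given $y_k\in a\oplus_{t_k}F$ with $k<n$, Step~1 provides points
  $y_k'\in y_k\oplus_\eps a$ and
  \begin{displaymath}
    y_{k+1}\in y_k\oplus_\eps F\subset(a\oplus_{t_k}F)\oplus_\eps F
    =a\oplus_{t_{k+1}}F.
  \end{displaymath}
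  By \eqref{eq:split-bound},
  $\|y_{k+1}-y_k\|\leq c\eps(r+\|y_k\|)/t_0$. Since $n\eps$ is
  bounded, the points $y_k$ are bounded uniformly in $k$ and $n$. So
  \eqref{eq:taylor} gives
  \begin{displaymath}
    (1-t_k)f(y_k')+t_kf(y_{k+1})\geq f(y_k)-C\eps^2
  \end{displaymath}
  with $C$ independent of $k$ and $n$. The subharmonicity yields that
  $f(y'_k)\leq(1-\eps)f(y_k)$. Therefore,
  $t_kf(y_{k+1})\geq t_{k+1}f(y_k)-C\eps^2$. Dividing by $t_kt_{k+1}$
  and summing over $k$, we arrive at
  \begin{displaymath}
    \frac{f(y_0)}{t_0}\leq\frac{f(y_n)}{T}+\frac{Cn\eps^2}{t_0^2}.
  \end{displaymath}
  Fix any $b\in F$. Since $y_n\in(1-T)a+TF$, the point
  $y_n+(1-T)(b-a)$ belongs to $F$. As $f$ is Lipschitz, letting
  $n\to\infty$ and then $T\uparrow1$ proves \eqref{eq:point-set}.

  \textsl{Step 3: the general case.} By \eqref{eq:split},
  \eqref{eq:taylor} and \eqref{eq:point-set},
  \begin{displaymath}
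    f(y)-C\eps^2\leq(1-\eps)f(y)+\eps\sum p_i\sup_{F_i}f.
  \end{displaymath}
  Subtract $(1-\eps)f(y)$, divide by $\eps$ and let $\eps\downarrow0$.
\end{proof}

\subsection{Acceptable selections}

The following result shows that $\cE$ is obtained by testing
selections, which is the way risks of random sets are defined in
\cite{cas:mol}. The envelope used in its proof is borrowed from the
duality theory for Jensen measures, see \cite{gam78}.

\begin{theorem}
  \label{thr:selection}
  For an a.s. non-empty $X$, the following are equivalent:
  \begin{enumerate}[(i)]
  \item $0\in\cE(X)$;
  \item $\E h_X(\zeta)+\alpha(\zeta)\geq0$ for all $\zeta\in\cZ$;
  \item $X$ has an acceptable $\sigma(X)$-measurable selection.
  \end{enumerate}
\end{theorem}
\begin{proof}
  By monotonicity, (iii) implies (i). Lemma~\ref{lemma:separation}
  applies to the $\sigma(X)$-measurable elements of $\cA$ by
  Lemma~\ref{lemma:acceptance}, and shows that (ii) implies (iii).

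  Assume (i). Let $\zeta$ take values $z_i$ with probabilities
  $p_i>0$, and let $\alpha(\zeta)<\infty$. By \eqref{eq:half-chain},
  the function $s\mapsto\alpha(\sum s_i\delta_{z_i})$ is concave on
  the simplex of probability vectors. It is non-negative and finite at
  the relatively interior point $(p_i)$, hence finite everywhere. So
  there are numbers $c_i$ such that
  \begin{displaymath}
    \alpha\Big(\sum s_i\delta_{z_i}\Big)\leq\sum s_ic_i
    \quad\text{for all }s,\qquad \alpha(\zeta)=\sum p_ic_i.
  \end{displaymath}
  Let $g(x)=\min_i(\langle z_i,x\rangle+c_i)$. If $\xi\in\cA$ and the
  random index $I$ attains the minimum at $\xi$, then
  $\E g(\xi)\geq-\alpha(z_I)+\E c_I\geq0$. Therefore,
  \begin{displaymath}
    f(x)=\inf_{\xi\in\cA}\E g(x+\xi)
  \end{displaymath}
  is a Lipschitz function with $f(0)\geq0$ and $f\leq g$.

  Fix $x\in\R^d$, $\eta\in\cA$ and $\eps>0$. Choosing an almost
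  optimal law on each atom of $\sigma(\eta)$, we find a
  $\sigma(\eta)$-acceptable $\xi$ such that
  $\E g(x+\eta+\xi)\leq\E f(x+\eta)+\eps$. The left-hand side is at
  least $f(x)$ by Lemma~\ref{lemma:acceptance}(ii). Thus, $f$ is
  $\cA$-subharmonic, and Proposition~\ref{prop:jensen} yields
  \begin{displaymath}
    0\leq f(0)\leq\E\sup_Xg\leq\E h_X(\zeta)+\sum p_ic_i
    =\E h_X(\zeta)+\alpha(\zeta).\qedhere
  \end{displaymath}
\end{proof}

\begin{corollary}
  \label{cor:decomposition}
  For each $\cH$, a simple random vector is acceptable if and only if
  it is the sum of an acceptable $\cH$-measurable vector and an
  $\cH$-acceptable one. The penalty $\alpha$ satisfies the chain rule.
\end{corollary}
\begin{proof}
  If $\xi\in\cA$, then $0\in\cE(\cE(\xi|\cH))$, so that $\cE(\xi|\cH)$
  has an acceptable $\cH$-measurable selection $\eta$. Then $\xi-\eta$
  is $\cH$-acceptable. Hence, the sums from
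  Lemma~\ref{lemma:acceptance}(ii) exhaust $\cA$, and
  \eqref{eq:half-chain} is an equality.
\end{proof}

\subsection{Classification}

\begin{theorem}
  \label{thr:inner}
  The formula
  \begin{equation}
    \label{eq:main}
    h_{\cE(X)}(w)=\inf\big\{\E h_X(\zeta)+\Ent(\zeta):\;
    \zeta\in\cZ_L,\ \E\zeta=w\big\},\quad w\in G,
  \end{equation}
  defines a bijection between entropy pairs $(L,\Phi)$ and inner
  consistent expectations $\cE$. The entropy of the pair is the
  penalty of $\cE$.
\end{theorem}
\begin{proof}
  Take an entropy pair and denote the right-hand side of
  \eqref{eq:main} by $\pi_X(w)$. The function $\pi_X$ depends only on
  the law of $X$, is convex and positively homogeneous, and satisfies
  $\pi_X\leq h_{\E X}$. Since $G$ is open, it is either finite
  everywhere or identically $-\infty$. In both cases it is the support
  function of the set \eqref{eq:wulff}, which is
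  \begin{equation}
    \label{eq:main-set}
    \cE(X)=\{x:\;\E h_{X-x}(\zeta)+\Ent(\zeta)\geq0
    \ \text{for all}\ \zeta\in\cZ_L\}.
  \end{equation}
  This map is monotone, commutes with translations, and
  $\cE(X)\subset\E X$. It preserves deterministic sets, because
  $\E h_F(\zeta)\geq h_F(\E\zeta)$ and $\Ent\geq0$. If $X$ has
  conditional laws $\mu_i$ on the atoms $H_i$ of $\cH$, then the chain
  rule gives
  \begin{displaymath}
    \pi_X(w)=\inf\Big\{\Ent(\eta)+\sum\P(H_i)\pi_{\mu_i}(w_i):\;
    \eta=\sum w_i\one_{H_i}\in\cZ_L,\ \E\eta=w\Big\}.
  \end{displaymath}
  The functions $\pi_{\mu_i}$ do not change if $\mu_i$ is replaced by
  $\delta_{\cE(\mu_i)}$. This proves the tower property.

  Next, we identify the penalty of this $\cE$. By the chain rule,
  $\Ent(\E(\zeta|\cG))\leq\Ent(\zeta)$. So a $\cG$-measurable $\xi$ is
  acceptable if and only if $\zeta\mapsto\E\langle-\zeta,\xi\rangle$
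  is a minorant of $\Ent$ on the space of $\cG$-measurable vectors. On
  this finite-dimensional space $\Ent$ is sublinear, and its domain is
  the intersection of a linear subspace with the open set of
  $G$-valued vectors. Hence, it equals the supremum of its linear
  minorants at each $G$-valued vector. Thus, $\alpha=\Ent$ on $\cZ$,
  and $\cE$ determines the pair.

  Finally, let $\cE$ be any inner consistent expectation. By
  Corollary~\ref{cor:decomposition} and Theorem~\ref{thr:chain}, its
  penalty is the entropy of a pair. Theorem~\ref{thr:selection},
  applied to the translates of $X$, gives \eqref{eq:main-set}.
\end{proof}

For a simple random variable $\gamma$ and $\tau\in(0,\infty)$, denote
\begin{displaymath}
  \Lambda_\tau(\gamma)=\tau\log\E\exp(\gamma/\tau),\qquad
  \Lambda_0(\gamma)=\operatorname{ess\,sup}\gamma,\qquad
  \Lambda_\infty(\gamma)=\E\gamma.
\end{displaymath}

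\begin{example}[One asset]
  \label{ex:scalar}
  Let $d=1$ and $K=\R_+$. If $L=\{0\}$, then $\cE=\E$. If $L=\R$, the
  homogeneity forces $q(w,v)=\tau v^2/w$ with $\tau\in[0,\infty)$, so
  that $\Phi(z)=\tau z\log z$. By \eqref{eq:main} and the Gibbs
  variational formula, the inner consistent expectations map
  $(-\infty,\gamma]$ to $(-\infty,-\Lambda_\tau(-\gamma)]$, where
  $\tau\in[0,\infty]$. These correspond to the convex risk measures in
  the list of \cite{kup:sch}.
\end{example}

For a linear subspace $V$, define the \emph{fibre expectation}
\begin{displaymath}
  \E_VX=\bigcup_{x\in\R^d}\E\big(X\cap(x+V)\big).
\end{displaymath}
It is a weighted form of the fibre addition of McMullen
\cite{mcm99}. Note that $\E_{\{0\}}X=\cm(X)$ and $\E_{\R^d}X=\E X$.

\begin{corollary}
  \label{cor:fibre}
  The positively homogeneous inner consistent expectations are exactly
  the fibre expectations. If $K=\{0\}$, there are no other inner
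  consistent expectations.
\end{corollary}
\begin{proof}
  If $\cE$ is homogeneous, then $\cA$ is a cone, so $\alpha$ takes
  only the values $0$ and $\infty$, and $q=0$. If $K=\{0\}$, then
  $q(w+w',v)\leq q(w,v)$ for all $w,w'\in\R^d$, so that $q$ does not
  depend on $w$. Then $4q(w,v)=q(2w,2v)=2q(w,v)$, and again $q=0$.

  It remains to identify $\cE$ for a pair $(L,0)$. Let $V=L^\perp$,
  and let $\cC$ be the space of centred $\sigma(X)$-measurable random
  vectors in $V$. Then $0\in\E_VX$ means that $X$ has a selection in
  $\cC$. For $\zeta\in\cZ$, the infimum of
  $\E\langle\zeta,\eta\rangle$ over $\eta\in\cC$ is zero if
  $\zeta\in\cZ_L$ and $-\infty$ otherwise. By
  Lemma~\ref{lemma:separation}, $0\in\E_VX$ if and only if
  $\E h_X(\zeta)\geq0$ on $\cZ_L$, that is, if and only if
  $0\in\cE(X)$.
\end{proof}

\section{Outer expectations}
\label{sec:outer}

\subsection{Risk tolerance}

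Unlike the inner ones, outer expectations act on the support function
separately in each direction. For a related reduction in the sublinear
case, see \cite{mol:mue}.

\begin{theorem}
  \label{thr:outer}
  Let $d\geq2$. The outer consistent expectations are exactly the maps
  given by
  \begin{equation}
    \label{eq:outer}
    h_{\cE(X)}(w)=\Lambda_{\tau(w)}(h_X(w)),\quad w\in G,
  \end{equation}
  where either $\tau\equiv\infty$, or $\tau:G\to[0,\infty)$ is concave
  and positively homogeneous.
\end{theorem}
\begin{proof}
  \textsl{Sufficiency.} If $\tau\equiv\infty$, then $\cE=\E$. For
  finite $\tau$, the function $(\tau,\gamma)\mapsto\Lambda_\tau(\gamma)$
  is sublinear, decreasing in $\tau$ and increasing in
  $\gamma$. Hence, the right-hand side of \eqref{eq:outer} is
  sublinear in $w$. It lies between $h_{\E X}$ and $h_{\CM(X)}$, and
  so defines a set from $\cK$ containing $\E X$. The conditions of
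  Definition~\ref{def:consistent} follow, for each $w$, from the same
  properties of $\Lambda_{\tau(w)}$.

  \textsl{Necessity.} Fix $w\in G\setminus\{0\}$. The functional
  $\rho(X)=h_{\cE(X)}(w)$ is finite on a.s. non-empty $X$ and convex
  by Proposition~\ref{prop:concave}. Assume that $h_X(w)\leq h_Y(w)$
  a.s. Take a simple selection $\eta$ of $Y$ with
  $\langle w,\eta\rangle=h_Y(w)$, and let $F=\CM(X-\eta)$. Then
  $h_F(w)\leq0$ and $X\subset Y+F$, so that
  \begin{displaymath}
    \rho(X)\leq t\rho(Y/t)+(1-t)\rho(F/(1-t))\leq t\rho(Y/t),
    \quad t\in(0,1).
  \end{displaymath}
  The function $s\mapsto\rho(sY)$ is convex, hence continuous, on
  $(0,\infty)$. Letting $t\uparrow1$ gives $\rho(X)\leq\rho(Y)$.

  Thus, $\rho(X)=\rho_w(h_X(w))$ for a monotone law invariant
  functional $\rho_w$ of simple random variables. This functional
  preserves constants, commutes with translations, has the tower
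  property and dominates the mean. So
  $(-\infty,\gamma]\mapsto(-\infty,-\rho_w(-\gamma)]$ is an inner
  consistent expectation on the line. By Example~\ref{ex:scalar},
  \eqref{eq:outer} holds with some $\tau(w)\in[0,\infty]$. Since
  $\Lambda_\tau(\gamma)$ strictly decreases in $\tau$ for non-constant
  $\gamma$, the value $\tau(w)$ is unique, and $\tau$ is positively
  homogeneous.

  Let $w_1,w_2\in G$ be linearly independent, and let
  $s_i\in[0,\tau(w_i)]$ be finite numbers with $s=s_1+s_2>0$. Choose
  $v$ with $\langle w_i,v\rangle=s_i$ and a symmetric random sign
  $\chi$. The subadditivity of the support function of
  $\cE(\chi v-K)$ yields that
  \begin{displaymath}
    \Lambda_{\tau(w_1+w_2)}(s\chi)
    \leq\Lambda_{s_1}(s_1\chi)+\Lambda_{s_2}(s_2\chi)
    =\Lambda_s(s\chi).
  \end{displaymath}
  Therefore, $\tau(w_1+w_2)\geq\tau(w_1)+\tau(w_2)$.

  If $K\neq\{0\}$, then linearly dependent vectors of $G$ are
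  positively proportional, so $\tau$ is superadditive on $G$. If
  $\tau(w_0)=\infty$ for some $w_0$, writing $w=\eps w_0+(w-\eps w_0)$
  shows that $\tau\equiv\infty$. If $K=\{0\}$, then
  $\tau(w)\geq\tau(u)+\tau(w-u)\geq\tau(u)$ for all linearly
  independent $u$ and $w$. So $\tau$ is constant outside the origin,
  and by homogeneity this constant is $0$ or $\infty$.
\end{proof}

\subsection{Core, expectation and convex hull}

\begin{corollary}
  \label{cor:three}
  Let $d\geq2$ and $K=\{0\}$. A consistent expectation that is concave
  or convex is either a fibre expectation or the convex hull. If it
  commutes with rotations, then $\cE(X|\cH)$ is one of the operations
  $\cm(X|\cH)$, $\E(X|\cH)$ and $\CM(X|\cH)$.
\end{corollary}
\begin{proof}
  Combine Proposition~\ref{prop:concave}, Corollary~\ref{cor:fibre}
  and Theorem~\ref{thr:outer}, where now $\tau\equiv0$ or
  $\tau\equiv\infty$. If $\E_V$ commutes with rotations, then $V$ is
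  rotation invariant, and so equals $\{0\}$ or $\R^d$.
\end{proof}

\section{Dynamic set-valued risk measures}
\label{sec:risk}

\subsection{Utility representation}

From now on, random vectors need not be simple and $\sigma$-algebras
need not be finite. The families $\cZ$ and $\cZ_L$ still consist of
simple vectors. For $p\in[1,\infty]$, let $\cL^p(\cH)$ be the space of
$p$-integrable $\cH$-measurable random vectors, and let
$\cL^p=\cL^p(\cF)$. Closures refer to the norm if $p<\infty$ and to
the $\sigma(\cL^\infty,\cL^1)$-topology if $p=\infty$.

Given a filtration $(\cF_t)$, acceptance sets $\cA_t\subset\cL^p$
define a dynamic set-valued risk measure by
$R_t(\xi)=\{\eta\in\cL^p(\cF_t):\;\xi+\eta\in\cA_t\}$. For normalised
risk measures, the multiportfolio time consistency is equivalent to
\begin{displaymath}
  \cA_t=(\cA_t\cap\cL^p(\cF_s))+\cA_s,\quad t<s,
\end{displaymath}
see \cite[Th.~3.4]{fei:rud13}. We work with this identity.

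For an entropy pair $(L,\Phi)$ and $w\in G$, define the \emph{utility
function}
\begin{displaymath}
  u_w(x)=\inf\{\langle z,x\rangle+D(z,w):\;z\in G\cap(w+L)\}
  \in[-\infty,\langle w,x\rangle].
\end{displaymath}
It is concave, increases along $K$ and vanishes at zero. Let
\begin{displaymath}
  \cA^\Phi_\cH=\{\xi\in\cL^1:\;\E(u_w(\xi)|\cH)\geq0
  \ \text{a.s. for each}\ w\in G\},
\end{displaymath}
and write $\cA^\Phi$ if $\cH$ is trivial. Then $\xi\in\cA^\Phi_\cH$ if
and only if $\xi\one_H\in\cA^\Phi$ for all $H\in\cH$. In this case
$\E(\xi|\cH)\in K$ a.s.

\begin{lemma}
  \label{lemma:utility}
  An integrable $\xi$ belongs to $\cA^\Phi$ if and only if
  $\E\langle\zeta,\xi\rangle+\Ent(\zeta)\geq0$ for all
  $\zeta\in\cZ_L$.
\end{lemma}
\begin{proof}
  The infimum defining $u_w$ may be taken over a countable dense
  subset of the slice. By monotone convergence, $\E u_w(\xi)$ is the
  infimum of
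  \begin{displaymath}
    \E\langle\zeta,\xi\rangle+\E D(\zeta,w)
    =\E\langle\zeta,\xi\rangle+\Ent(\zeta)+D(\E\zeta,w)
  \end{displaymath}
  over simple $\zeta$ in this slice. The last term is non-negative and
  vanishes if $w=\E\zeta$.
\end{proof}

Thus, $\cA^\Phi$ is a law invariant closed convex set, and its simple
elements are the acceptable vectors for the expectation
\eqref{eq:main}.

\subsection{Time consistency}

\begin{theorem}
  \label{thr:sufficiency}
  For each entropy pair and all sub-$\sigma$-algebras
  $\cG\subset\cH$,
  \begin{equation}
    \label{eq:mptc}
    \cA^\Phi_\cG=(\cA^\Phi_\cG\cap\cL^1(\cH))+\cA^\Phi_\cH.
  \end{equation}
  For $p\in(1,\infty]$, this also holds if all three sets are
  intersected with $\cL^p$ and the sum is replaced by its closure.
\end{theorem}
\begin{proof}
  Consider the directed family of triples of finite $\sigma$-algebras
  $\cG_\nu\subset\cH_\nu\subset\cF_\nu$ with $\cG_\nu\subset\cG$ and
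  $\cH_\nu\subset\cH$. Along it, $\E(\xi|\cF_\nu)\to\xi$ and
  $\E(\xi|\cH_\nu)\to\E(\xi|\cH)$ in $\cL^1$. Since $\cA^\Phi$ is
  weakly closed and each event from $\cG$ eventually belongs to
  $\cG_\nu$, weak limits along subnets of vectors
  $\xi_\nu\in\cA^\Phi_{\cG_\nu}$ belong to $\cA^\Phi_\cG$. The same
  applies to $\cH$.

  Let $\eta\in\cA^\Phi_\cG\cap\cL^1(\cH)$ and $\xi\in\cA^\Phi_\cH$. By
  Lemma~\ref{lemma:dilatation}, $\E(\eta|\cH_\nu)\in\cA^\Phi_{\cG_\nu}$
  and $\E(\xi|\cF_\nu)\in\cA^\Phi_{\cH_\nu}$. Their sum belongs to
  $\cA^\Phi_{\cG_\nu}$ by Corollary~\ref{cor:decomposition} applied on
  each atom of $\cG_\nu$. Hence, $\eta+\xi\in\cA^\Phi_\cG$.

  Now let $\xi\in\cA^\Phi_\cG$. Then
  $\E(\xi|\cF_\nu)\in\cA^\Phi_{\cG_\nu}$, and the same corollary
  provides an $\cH_\nu$-measurable $\eta_\nu\in\cA^\Phi_{\cG_\nu}$
  with $\E(\xi|\cF_\nu)-\eta_\nu\in\cA^\Phi_{\cH_\nu}$. The vector
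  $\kappa_\nu=\E(\xi|\cH_\nu)-\eta_\nu$ takes values in $K$. Since
  $\E\eta_\nu\in K$,
  \begin{displaymath}
    \E\|\kappa_\nu\|\leq\E\langle e,\kappa_\nu\rangle
    \leq C=\langle e,\E\xi\rangle.
  \end{displaymath}
  Let $\theta_\nu^n$ be the indicator of $\{\|\kappa_\nu\|\leq n\}$.
  Pass to a subnet along which $\theta_\nu^n\to\theta^n$ and
  $\theta_\nu^n\kappa_\nu\to\kappa^n$ in $\sigma(\cL^\infty,\cL^1)$
  for all $n\geq1$. These limits are $\cH$-measurable. We have
  \begin{displaymath}
    \eta_\nu+(1-\theta_\nu^n)\kappa_\nu\in\cA^\Phi_{\cG_\nu},\qquad
    \theta_\nu^n\big(\E(\xi|\cF_\nu)-\eta_\nu\big)\in\cA^\Phi_{\cH_\nu}.
  \end{displaymath}
  Substituting $\eta_\nu=\E(\xi|\cH_\nu)-\kappa_\nu$ and taking weak
  limits gives
  \begin{equation}
    \label{eq:truncated}
    \E(\xi|\cH)-\kappa^n\in\cA^\Phi_\cG,\qquad
    \theta^n\big(\xi-\E(\xi|\cH)\big)+\kappa^n\in\cA^\Phi_\cH.
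  \end{equation}
  Here $0\leq\theta^n\leq1$ and $\E(1-\theta^n)\leq C/n$. If
  $\xi\in\cL^p$, then both vectors in \eqref{eq:truncated} belong to
  $\cL^p$ and their sum converges to $\xi$, which proves the statement
  for $p>1$.

  Finally, $\kappa^m-\kappa^n\in K$ a.s. for $m>n$, so that
  $\E\|\kappa^m-\kappa^n\|\leq\E\langle e,\kappa^m-\kappa^n\rangle$.
  The sequence $\E\langle e,\kappa^n\rangle$ increases and is bounded
  by $C$. Thus, $\kappa^n$ converges in $\cL^1$, and letting
  $n\to\infty$ in \eqref{eq:truncated} yields \eqref{eq:mptc}.
\end{proof}

\begin{remark}
  For a family $\Xi\subset\cL^1$, let
  $\mathbf{U}(\Xi|\cH)=(\Xi-\cA^\Phi_\cH)\cap\cL^1(\cH)$. By
  \eqref{eq:mptc},
  $\mathbf{U}(\mathbf{U}(\Xi|\cH)|\cG)=\mathbf{U}(\Xi|\cG)$ for
  $\cG\subset\cH$. Taking for $\Xi$ the integrable selections of $X$,
  we obtain an extension of \eqref{eq:main}, in terms of selections,
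  to all integrable random sets and all $\sigma$-algebras.
\end{remark}

The converse needs only one intermediate date. Law invariance is
imposed only at time zero.

\begin{theorem}
  \label{thr:necessity}
  Let $p\in[1,\infty]$, and let $\cA\subset\cL^p$ be a law invariant
  closed convex set that contains all $K$-valued vectors from $\cL^p$
  and satisfies $\cA\cap\R^d=K$. Let $\cH$ be a non-atomic
  sub-$\sigma$-algebra, which is independent of some uniformly
  distributed random variable. Assume that
  \begin{equation}
    \label{eq:two-period}
    \cA=\cl\big((\cA\cap\cL^p(\cH))+\cB\big),
  \end{equation}
  where $\cB\subset\cL^p$ contains zero and is $\cH$-decomposable,
  that is, $\xi\one_H+\eta\one_{H^c}\in\cB$ for $\xi,\eta\in\cB$ and
  $H\in\cH$. Then $\cA=\cA^\Phi\cap\cL^p$ for a unique entropy
  pair. If also $\cB$ is closed, convex and contains all $K$-valued
  vectors from $\cL^p$, then $\cB=\cA^\Phi_\cH\cap\cL^p$.
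\end{theorem}
\begin{proof}
  For $\zeta\in\cL^{p'}$ with $1/p+1/p'=1$, define $\alpha(\zeta)$ by
  \eqref{eq:penalty}, and define $\beta(\zeta)$ in the same way from
  $\cB$. Both functionals are sublinear and non-negative. By
  Lemma~\ref{lemma:dilatation}, $\alpha$ is law invariant on simple
  vectors and vanishes on constants from $K^*$. The same lemma and
  \eqref{eq:two-period} give
  \begin{equation}
    \label{eq:cocycle}
    \alpha(\zeta)=\alpha(\E(\zeta|\cH))+\beta(\zeta).
  \end{equation}
  By decomposability,
  $\beta(\zeta)=\beta(\zeta\one_H)+\beta(\zeta\one_{H^c})$ for
  $H\in\cH$. In particular, $\beta(w\one_{H^c})=0$ for $w\in K^*$.
  Hence, if $\E(\zeta|\cH)=w\in K^*$ on $H$, then
  \begin{equation}
    \label{eq:local}
    \beta(\zeta\one_H)=\alpha(\zeta\one_H+w\one_{H^c}).
  \end{equation}

  If $\zeta\in\cZ$ is independent of $\cH$, then \eqref{eq:local}
  depends on $H$ only through $\P(H)$. As a function of $\P(H)$, it is
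  additive with values in $[0,\infty]$, so that
  $\beta(\zeta\one_H)=\P(H)\alpha(\zeta)$ whenever $\P(H)>0$. Apply
  \eqref{eq:cocycle} to $\sum\zeta_i\one_{H_i}$, where the events
  $H_i\in\cH$ form a partition with probabilities $p_i$, and $\zeta_i$
  has law $\mu_i$ and is independent of $\cH$. The result is the chain
  rule \eqref{eq:chain}. By Theorem~\ref{thr:chain}, $\alpha=\Ent$ on
  $\cZ$ for an entropy pair.

  By Lemma~\ref{lemma:dilatation}, $\xi\in\cL^p$ belongs to $\cA$ if
  and only if $\E(\xi|\cG)\in\cA$ for all finite $\cG$. By
  finite-dimensional separation, this means that
  $\E\langle\zeta,\xi\rangle+\alpha(\zeta)\geq0$ for all simple
  $\zeta$. It suffices to test $\zeta\in\cZ$, since
  $\alpha(\zeta)=\infty$ unless $\zeta\in K^*$ a.s., and
  $\alpha(\zeta+\eps e)\leq\alpha(\zeta)$. Now
  $\cA=\cA^\Phi\cap\cL^p$ by Lemma~\ref{lemma:utility}. The uniqueness
  follows from Theorem~\ref{thr:inner}.

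  Since $\cB\subset\cA$, the decomposability yields
  $\cB\subset\cA^\Phi_\cH$. Under the additional assumptions, the
  opposite inclusion follows by separation once we show that
  $\E\langle-\zeta,\xi\rangle\leq\beta(\zeta)$ for
  $\xi\in\cA^\Phi_\cH\cap\cL^p$ and all $K^*$-valued
  $\zeta\in\cL^{p'}$. Choose an $\cH$-measurable $\eta$ with values in
  $G\cap B_\eps$ such that the conditional expectation of
  $\zeta'=\zeta+\eta$ given $\cH$ has rational coordinates. Then
  $\beta(\eta)=0$, because elements of $\cB$ have conditional
  expectations in $K$. For each of the countably many level sets $H$
  of $\E(\zeta'|\cH)$, we have $\xi\one_H\in\cA$, so \eqref{eq:local}
  gives $\E\langle-\zeta',\xi\one_H\rangle\leq\beta(\zeta'\one_H)$.
  Summing over them,
  $\E\langle-\zeta',\xi\rangle\leq\beta(\zeta')\leq\beta(\zeta)$. It
  remains to let $\eps\downarrow0$.
\end{proof}

\subsection{Examples}

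\begin{example}[Entropic risk measure]
  Let $K=\R_+^d$, $L=\R^d$ and $\Phi(z)=\sum\tau_iz_i\log z_i$ with
  $\tau_i>0$. Then $u_w(x)=\sum\tau_iw_i(1-\exp(-x_i/\tau_i))$, and
  $\xi\in\cA^\Phi$ if and only if $\E\exp(-\xi_i/\tau_i)\leq1$ for all
  $i$. This is the time consistent entropic risk measure from
  \cite{fei:rud15}.
\end{example}

\begin{example}[Infinite-dimensional family]
  \label{ex:line}
  Let $L$ be spanned by a vector $v_0\neq0$. If $\psi:G\to(0,\infty)$
  is concave and positively homogeneous, then $q(w,tv_0)=t^2/\psi(w)$
  is sublinear, and integrating twice along the slices gives an
  entropy pair. By Theorem~\ref{thr:inner}, distinct functions $\psi$
  yield distinct risk measures. For $K=\R_+^2$, one can take
  $\psi(w)=(w_1+w_2)\varphi(w_1/(w_1+w_2))$ with any positive concave
  function $\varphi$ on $(0,1)$.
\end{example}

\begin{example}[Polynomial moments]
  Let $K=\R^2_+$, $L=\R\times\{0\}$, $m\geq2$ and $r=m/(m-1)$. The
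  function $\Phi(z)=z_1^rz_2^{1-r}/r$ arises in Example~\ref{ex:line}
  from $\psi(w)=w_1^{2-r}w_2^{r-1}/(r-1)$. For $w=(w_1,1)$ and
  $a=w_1^{r-1}$,
  \begin{displaymath}
    u_w(x)=x_2+\frac1m\Big(a^m-\big((a-x_1)^+\big)^m\Big).
  \end{displaymath}
  Thus, the conditions
  \begin{displaymath}
    \E\big[((a-\xi_1)^+)^m\,\big|\,\cF_t\big]
    \leq a^m+m\E(\xi_2|\cF_t),\quad a>0,
  \end{displaymath}
  define a time consistent risk measure for every filtration. If $m=2$
  and $\xi_1$ is centred and square integrable, the condition at time
  zero reads $\Var\xi_1\leq2\E\xi_2$. The set $R_0(\xi)$ is non-empty
  for all $\xi\in\cL^m$, since
  $\|(a-x_1-\xi_1)^+\|_m\leq\max(a,x_1)$ for $x_1=\|\xi_1\|_m$. For a
  single asset, each risk measure from Example~\ref{ex:scalar} other
  than the mean requires an exponential moment of the loss.
\end{example}

\begin{example}[Von Neumann entropy]
  Let $K$ be the cone of positive semidefinite matrices in the space
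  of real symmetric matrices with the trace inner product, let $L$ be
  the whole space, and let $\Phi(z)=\tr(z\log z)$. The form
  \begin{displaymath}
    q(w,v)=\int_0^\infty\tr\big(v(w+tI)^{-1}v(w+tI)^{-1}\big)\,dt
  \end{displaymath}
  is positively homogeneous, and it is jointly convex by a theorem of
  Lieb \cite[Th.~3]{lieb73}. Here $u_w(x)=\tr w-\tr\exp(\log w-x)$.
  Therefore, a time consistent risk measure for random matrices is
  obtained by accepting $\xi$ if
  \begin{displaymath}
    \E\big(\tr\exp(a-\xi)\,\big|\,\cF_t\big)\leq\tr\exp(a)
  \end{displaymath}
  for all symmetric matrices $a$.
\end{example}

\appendix

\section{Law invariant convex sets}

The following fact is standard for random variables, see
\cite[Sec.~4.5]{foel:sch}. We include the argument for random vectors.

\begin{lemma}
  \label{lemma:dilatation}
  If $\cA\subset\cL^p$ is law invariant, closed and convex, then
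  $\E(\xi|\cG)\in\cA$ for all $\xi\in\cA$ and all
  sub-$\sigma$-algebras $\cG$.
\end{lemma}
\begin{proof}
  Let $\cG$ be finite. Each of its atoms is a non-atomic measure
  space, so there are random vectors $\xi_n$, $n\geq1$, that are
  conditionally independent given $\cG$ and have the same conditional
  law as $\xi$. They belong to $\cA$. Their averages converge to
  $\E(\xi|\cG)$ in $\cL^p$ if $p<\infty$, and boundedly and almost
  surely if $p=\infty$. For a general $\cG$, the vector $\E(\xi|\cG)$
  is the limit, in the same sense, of $\E(\xi|\cG_n)$ for an
  increasing sequence of finite $\sigma$-algebras generating
  $\sigma(\E(\xi|\cG))$.
\end{proof}

\end{document}
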